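\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\refe}[1]{\stackrel{\eqref{#1}}{=}}
\newcommand{\dom}{\operatorname{dom}}

\begin{document}

\title{Override and update via two congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Override and update are two basic ways of combining partial functions, and Jackson and Stokes showed that finitely many equations characterise the resulting algebras. We give a short proof from first principles. Each element of a model determines two congruences with trivial intersection, and this forces every subdirectly irreducible model to be an algebra of functions on one point. The proof needs no combinatorial geometry, no infinite family of implications and no induction, and it dispenses with two of the axioms.
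\end{abstract}

\maketitle

\section{Introduction}

The problem of axiomatising override and update comes from the work of Berendsen, Jansen, Schmaltz and Vaandrager~\cite{BJSV} on program specification. For non-empty sets $X$ and $Y$, write $\mathcal{P}(X,Y)$ for the set of partial functions from $X$ to $Y$. The \emph{override} $f\sqcup g$ has domain $\dom(f)\cup\dom(g)$; it agrees with $f$ on $\dom(f)$ and with $g$ elsewhere. The \emph{update} $f[g]$ is $g\sqcup f$ restricted to $\dom(f)$. An algebra with two binary operations is \emph{representable} if it embeds in some $\mathcal{P}(X,Y)$ equipped with these operations.

Answering questions from \cite{BJSV} and from Cvetko-Vah, Leech and Spinks~\cite{CLS}, Jackson and Stokes \cite[Theorem~5.1]{JS} proved that an algebra is representable exactly when $\sqcup$ is associative and idempotent and the following laws hold:
\begin{align}
x&=x[x\sqcup y],\label{eq:absorb}\\
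x\sqcup y&=y[x]\sqcup x,\label{eq:swap}\\
x[y][z]&=x[z\sqcup y],\label{eq:act}\\
x[y[x[z]]]&=x[y[x][z]],\label{eq:special}\\
(x\sqcup y)[z]&=x[z]\sqcup y[z],\label{eq:dist}\\
w[x[y[w[z]]]]&=w[x[y[w][z]]].\label{eq:special2}
\end{align}
Their proof starts from a theorem of Margolis, Saliola and Steinberg~\cite{MSS} on hyperplane face monoids, which supplies infinitely many quasi-equations characterising override alone. They deduce all of these from the laws above, by way of two further infinite families of implications between nested updates of unbounded depth. Later work treats other signatures \cite{JS2,Sto} and restriction categories~\cite{LN}, but we know of no other proof of this theorem.

In this article we construct the representation directly, by showing that
\begin{itemize}
\item each element $c$ determines two congruences with trivial intersection, expressing agreement outside and inside the domain of $c$, and
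\item as a result, each subdirectly irreducible algebra satisfying the laws is representable on a single point.
\end{itemize}

Splitting an algebra along an element is the classical way to find the subdirectly irreducible distributive lattices, and it is also familiar from the theory of skew Boolean algebras~\cite{Lee}. Our ``outside'' congruence is used in \cite[\S4]{MSS} for the same reduction that we make with it. The new ingredient is the ``inside'' congruence. It would normally come from restricting functions to $\dom(c)$, which override and update cannot do. Instead we compare functions by how they update the elements having the same domain as $c$.

Section~\ref{sec:functions} checks soundness, Section~\ref{sec:domains} collects some elementary consequences of the laws, and Section~\ref{sec:main} proves the theorem. None of the cited results is assumed.

\section{Preliminaries: algebras of functions}\label{sec:functions}

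From now on we write $xy$ for $x\sqcup y$. Update binds more tightly, so $x\,y[z]$ means $x\sqcup(y[z])$. A \emph{model} is an algebra in which override is associative and idempotent and \eqref{eq:absorb}--\eqref{eq:special} hold.

For a set $Y$, let $Y_\bot$ consist of $Y$ and a new element $\bot$, read as ``undefined'', with the operations
\[
xy=\begin{cases}x&\text{if }x\neq\bot,\\ y&\text{if }x=\bot,\end{cases}
\qquad\qquad
x[y]=\begin{cases}yx&\text{if }x\neq\bot,\\ \bot&\text{if }x=\bot.\end{cases}
\]
This is the algebra of partial functions from a single point into $Y$. Since override and update are computed pointwise, $\mathcal{P}(X,Y)\cong (Y_\bot)^X$.

\begin{lem}\label{lem:sound}
Every representable algebra is a model and satisfies \eqref{eq:dist} and \eqref{eq:special2}.
\end{lem}
\begin{proof}
It suffices to consider $Y_\bot$. There a product equals its first defined factor, or $\bot$ if there is none, so override is associative and idempotent. Both sides of \eqref{eq:swap} equal $x$ if $y=\bot$, and otherwise $y[x]\,x=xyx=xy$. Both sides of \eqref{eq:dist} equal $z$ if $xy$ and $z$ are defined, and equal $xy$ otherwise.

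In the other four laws, both sides are $\bot$ if the leftmost variable is $\bot$, so suppose that it is not. Then both sides of \eqref{eq:absorb} equal $x$ and both sides of \eqref{eq:act} equal $zyx$. Finally, for $v\neq\bot$ we have $y[v[z]]=y[zv]=y[v][z]$, which gives \eqref{eq:special} and \eqref{eq:special2}.
\end{proof}

\section{Preliminaries: domains and abstract definability}\label{sec:domains}

In a model, write $x\sim y$ if $xy=x$ and $yx=y$. For functions, this says that $x$ and $y$ have the same domain. The first three parts of the next lemma consist of standard facts on left regular bands and of laws from \cite[Lemmas~5.4 and~5.5]{JS}. The last part adapts the observation \cite[Lemma~3.6]{JS} that update is definable from override.

\begin{lem}\label{lem:basic}
The following hold for all models.
\begin{enumerate}
\item[(i)] $xyx=xy$, and $\sim$ is an equivalence relation compatible with override.
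\item[(ii)] $x[y]\sim x$.
\item[(iii)] If $x\sim y$ then $x[y]=y$.
\item[(iv)] A map between models that preserves override also preserves update.
\end{enumerate}
\end{lem}
\begin{proof}
(i) By \eqref{eq:swap}, $xyx=y[x]\,xx=y[x]\,x=xy$. The relation $\sim$ is reflexive and symmetric. If $x\sim y\sim z$ then $xz=xyz=xy=x$, and likewise $zx=z$. If $x\sim x'$ and $y\sim y'$ then
\[
(xy)(x'y')=x(x'yx')y'=xx'yy'=xy,
\]
and likewise $(x'y')(xy)=x'y'$.

(ii) We have $x[y][x]\refe{eq:act}x[xy]\refe{eq:absorb}x$, so $x\,x[y]\refe{eq:swap}x[y][x]\,x=x$. Substituting $x[y]$ for $x$ and $x$ for $y$ in the law $x\,x[y]=x$ gives $x[y]\,x[y][x]=x[y]$, that is, $x[y]\,x=x[y]$.

(iii) Here $x[y]\sim x\sim y$, so $x[y]=x[y]\,y\refe{eq:swap}yx=y$.

(iv) Let $p,q,r$ be the images of $x,y,x[y]$. From $x[y]\sim x$ and $x[y]\,y=yx$ we get $r\sim p$ and $rq=qp$. Hence
\[
r\refe{eq:absorb}r[rq]=r[qp]\refe{eq:act}r[p][q]=p[q],
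\]
where the last step uses (iii).
\end{proof}

Parts (ii) and (iii) combine to give an implication that we use repeatedly:
\begin{equation}\label{eq:erase}
x\sim y\quad\Longrightarrow\quad x[v][y]=y\ \text{ for every }v.
\end{equation}

\section{Override and update}\label{sec:main}

\begin{thm}[Jackson and Stokes]\label{thm:main}
For an algebra $A$ with binary operations of override and update, the following are equivalent.
\begin{enumerate}
\item[(a)] $A$ is representable.
\item[(b)] Override is associative and idempotent, and \eqref{eq:absorb}--\eqref{eq:special2} hold.
\item[(c)] Override is associative and idempotent, and \eqref{eq:absorb}--\eqref{eq:special} hold.
\end{enumerate}
\end{thm}

\begin{remark}
The equivalence of \textup{(a)} and \textup{(b)} is \cite[Theorem~5.1]{JS}. That \textup{(c)} suffices is reported in \cite[Remark~5.2]{JS} on the basis of a Prover9 computation. Here it comes with no extra work.
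\end{remark}

We prepare for the proof with a lemma and a proposition. For an element $c$ of a model $A$, define equivalence relations $\theta_c$ and $\psi_c$ on $A$ by
\begin{align*}
x\mathrel{\theta_c}y&\iff cx=cy,\\
x\mathrel{\psi_c}y&\iff x\sim y,\text{ and }u[x]=u[y]\text{ for all }u\sim c.
\end{align*}
Two functions are $\theta_c$-related when they coincide outside $\dom(c)$. They are $\psi_c$-related when they have the same domain and coincide inside $\dom(c)$. We write $\Delta$ for the equality relation.

\begin{lem}\label{lem:split}
The relations $\theta_c$ and $\psi_c$ are congruences, and $\theta_c\cap\psi_c=\Delta$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:basic}(i), $(cx)(cy)=cxy$. So $x\mapsto cx$ is an endomorphism by Lemma~\ref{lem:basic}(iv), and $\theta_c$ is its kernel.

Next let $x\mathrel{\psi_c}x'$ and $y\mathrel{\psi_c}y'$. Lemma~\ref{lem:basic} gives $xy\sim x'y'$ and $x[y]\sim x'[y']$. Let $u\sim c$. As $u[y']\sim c$ also, we have
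\[
u[xy]\refe{eq:act}u[y][x]=u[y'][x]=u[y'][x']\refe{eq:act}u[x'y'].
\]
Thus $\psi_c$ is compatible with override. For update, $x\sim x'$ gives
\[
u\bigl[x'[y']\bigr]
\refe{eq:erase}u\bigl[x[u][x'][y']\bigr]
\refe{eq:act}u\bigl[x[u][y'x']\bigr]
\refe{eq:special}u\bigl[x[u[y'x']]\bigr].
\]
The same calculation with $x,y$ in place of $x',y'$ gives $u[x[y]]=u[x[u[yx]]]$. But $u[yx]=u[y'x']$ by compatibility with override, so $u[x[y]]=u[x'[y']]$. Hence $\psi_c$ is a congruence.

Finally, suppose $(x,y)\in\theta_c\cap\psi_c$, so that $cx=cy$, $c[x]=c[y]$ and $x\sim y$. Since $c[x]\sim c\sim c[y]$,
\[
xc\refe{eq:swap}c[x]\,x=c[x]\,cx=c[y]\,cy=c[y]\,y\refe{eq:swap}yc.
\]
Therefore $x\refe{eq:absorb}x[xc]=x[yc]\refe{eq:act}x[c][y]\refe{eq:erase}y$.
\end{proof}

Recall that an algebra is \emph{subdirectly irreducible} if it has elements $a\neq b$ that are identified by every congruence other than $\Delta$.

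\begin{pro}\label{pro:si}
Every subdirectly irreducible model $A$ embeds in $Y_\bot$, where $Y$ is the underlying set of $A$.
\end{pro}
\begin{proof}
Fix $a\neq b$ as in the definition. Call $e\in A$ an \emph{identity} if $ex=x$ for all $x$. In that case $xe=exe=ex=x$ as well, so there is at most one identity. Also, if $xy$ is an identity then so is $x$, because $x=x(xy)=xy$.

Suppose that $c$ is not an identity. Then $cx\neq x$ for some $x$, while $cx\mathrel{\theta_c}x$. So $\theta_c\neq\Delta$, and hence
\begin{equation}\label{eq:outside}
ca=cb.
\end{equation}
By Lemma~\ref{lem:split}, the congruence $\psi_c$ cannot also identify $a$ and $b$, so $\psi_c=\Delta$.

Now let $y\in A$. The elements $c\,a[y]$ and $ca$ are $\psi_c$-related: they are $\sim$-related by Lemma~\ref{lem:basic}, and $u[cv]\refe{eq:act}u[v][c]\refe{eq:erase}c$ for all $u\sim c$ and all $v$. Thus $c\,a[y]=ca$. Using $a[a[y]]=a[y]$ and $a[a]=a$, which follow from Lemma~\ref{lem:basic}(ii) and~(iii), we obtain
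\begin{equation}\label{eq:inside}
a[cy]\refe{eq:act}a[y][c]=a[a[y]][c]\refe{eq:act}a[c\,a[y]]=a[ca]\refe{eq:act}a[a][c]=a[c].
\end{equation}

Define $h\colon A\to Y_\bot$ by
\[
h(x)=\begin{cases}\bot&\text{if $x$ is an identity},\\ a[x]&\text{otherwise}.\end{cases}
\]
If $x$ is an identity, then $h(xy)=h(y)=h(x)h(y)$. If it is not, then neither is $xy$, and \eqref{eq:inside} gives $h(xy)=h(x)=h(x)h(y)$. So $h$ preserves override, and it is a homomorphism by Lemmas~\ref{lem:sound} and~\ref{lem:basic}(iv).

It remains to show that $h(a)\neq h(b)$, for then the kernel of $h$ is $\Delta$. This is clear if one of $a,b$ is an identity, since the other is not. Otherwise \eqref{eq:outside} applies with $c=a$ and with $c=b$, giving $a=ab$ and $ba=b$. Then $a\sim b$, so $h(a)=a[a]=a\neq b=a[b]=h(b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma~\ref{lem:sound} shows that (a) implies (b), and (b) contains (c). To pass from (c) to (a) we use Birkhoff's subdirect decomposition argument~\cite{Bir}.

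Let $A$ be a model. A one-element model is represented by the empty function, so assume that the set $X$ of pairs of distinct elements of $A$ is non-empty. For each $p=(a,b)\in X$, Zorn's Lemma provides a congruence $\rho_p$ maximal among those not containing $p$. The quotient $A/\rho_p$ is a model, since the axioms are equations. It is subdirectly irreducible, since by maximality each of its congruences other than $\Delta$ identifies the classes of $a$ and $b$.

Let $Y$ be the union of the sets $A/\rho_p$. For each $p$, Proposition~\ref{pro:si} gives a homomorphism $A\to Y_\bot$ with kernel $\rho_p$. Together these homomorphisms separate the elements of $A$, so they embed $A$ in $(Y_\bot)^X\cong\mathcal{P}(X,Y)$.
\end{proof}

\section{Conclusions and open problems}

The proof explains the role of law \eqref{eq:special}, which Jackson and Stokes found to be missing from the system proposed in \cite{BJSV}. Its only use is to make $\psi_c$ compatible with update. Every other step of the completeness argument relies just on \eqref{eq:absorb}--\eqref{eq:act}, associativity and idempotence.

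Jackson and Stokes also raise the problem of axiomatising update alone \cite[\S7]{JS}, which we have not addressed. Our two relations can be expressed in that signature, at least between functions with equal domains: for functions, $x\sim y$ is equivalent to $x[y]=y$ together with $y[x]=x$, and in that case $cx=cy$ is equivalent to $x[c]=y[c]$. It would be interesting to know whether finitely many laws for update support a similar argument.

\end{document}
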